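\documentclass[screen,nonacm]{acmart}
\usepackage{amsmath,amsthm}

\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Chk}{\mathit{Check}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Frame Reasoning for Local Computation: The Logarithmic Gap on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the \emph{supports} of Frame Logic to derandomize local computation algorithms. Brandt, Grunau and Rozho\v{n} conjectured that a locally checkable problem that is solvable with $o(\log n)$ probes by a randomized algorithm is also solvable with $O(\log^* n)$ probes by a deterministic one, and they proved this for $o(\sqrt{\log n})$ probes. We prove the conjecture for trees, where the threshold $\log n$ is optimal. The result allows shared randomness, far probes and constant error probability. The proof splits the failure of an algorithm according to the support of the failing computation, and applies a new local lemma: on trees of maximum degree $\Delta$, bad events that depend on subtrees $C$ of bounded size and have probability at most $(20\Delta^3)^{-|C|}$ can all be avoided deterministically with $O(\log^* n)$ probes. As a consequence, every locally checkable problem on trees with randomized distributed complexity $\Theta(\log\log n)$ has randomized probe complexity $\Theta(\log n)$.
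\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{local computation algorithm} (LCA) gives access to a solution of a graph problem without computing all of it~\cite{RTVX,ARVX}. Asked about one node, it probes a few places in the graph and returns the label of that node. The answers to all queries must fit together. For \emph{locally checkable labeling} problems (LCLs) on graphs of bounded degree~\cite{NS}, the possible probe complexities have a wide gap. Symmetry-breaking problems such as $(\Delta+1)$-coloring take $O(\log^* n)$ probes~\cite{EMR}. Brandt, Grunau and Rozho\v{n}~\cite{BGR} showed that every LCL with randomized probe complexity $o(\sqrt{\log n})$ is just as easy, and they conjectured that this remains true up to $o(\log n)$.

Does the gap really extend to $\log n$? Trees are the first place to ask, since the main lower bounds of the area are proved there. On trees, an $\Omega(\log n)$ bound is known for the sinkless orientation problem~\cite{BGR}. Its proof uses round elimination for that particular problem, and its authors explain why it does not give a speed-up theorem. To our knowledge, the best general result on trees has remained the one for $o(\sqrt{\log n})$.

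Our main result is that the conjecture holds on trees: \emph{every LCL on trees is either solvable deterministically with $O(\log^* n)$ probes, or requires $\Omega(\log n)$ probes even with randomness} (Theorem~\ref{thm:gap}).

The starting point is an idea from program verification. In the Frame Logic of Murali, Pe\~{n}a, L\"{o}ding and Madhusudan~\cite{FL}, each formula $\alpha$ has in each model a uniquely determined \emph{support} $\Sp(\alpha)$, the set of locations on which its meaning depends. Formulas can refer to supports. A \emph{frame theorem} says that changes outside the support affect neither the truth of $\alpha$ nor the support itself.

We apply this to the statement ``the algorithm is correct at node $v$''. If the algorithm makes about $t$ adaptive probes, this statement may depend on the randomness of exponentially many nodes. In any one run, however, its support is a subtree with $O(t)$ nodes. By the frame theorem, the event ``the algorithm fails at $v$ and the support is $C$'' depends on the nodes of $C$ alone. One event with a huge domain is thereby replaced by many events with small connected domains.

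The second contribution is a way to avoid all these events deterministically (Theorem~\ref{thm:lll}). We fix the random values one node at a time, by the method of conditional probabilities. A node lies in $2^{\Theta(t)}$ supports, so it can keep the risk of each from growing by more than a factor $2^{\Theta(t)}$. Over the $t$ nodes of a support this loses $2^{\Theta(t^2)}$, which again gives the threshold $\sqrt{\log n}$. We bring the total loss down to $2^{O(t)}$. To do so, we record the risk of a support as a product of probabilities attached to its edges, and we absorb each local change in such a way that the product for every other support stays exactly the same.

The conjecture of~\cite{BGR} is stated for all graphs of bounded degree. We prove it for trees, and the deterministic algorithm that we obtain also works on graphs of large constant girth. We prove nothing about graphs with short cycles.

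\smallskip
\noindent To sum up, we contribute:
\begin{itemize}
\item A local lemma for events supported on subtrees. Its criterion is singly exponential in the size of the support, and it comes with a deterministic algorithm making $O(\log^* n)$ probes.
\item A proof of the conjecture of Brandt, Grunau and Rozho\v{n} on trees.
\item The exact randomized probe complexity, $\Theta(\log n)$, of all LCLs on trees whose randomized distributed complexity is $\Theta(\log\log n)$.
\end{itemize}

Section~\ref{sec:background} fixes the model. Section~\ref{sec:supports} defines supports for local computations, gives their frame theorem and states the local lemma. Section~\ref{sec:lll} proves the lemma, after an informal account of the design of the proof. Section~\ref{sec:gap} derives the gap theorem. Section~\ref{sec:discussion} compares our criterion with earlier ones and explains where acyclicity is used. Sections~\ref{sec:related} and~\ref{sec:conclusions} cover related work and conclude.

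\section{Background: Locally Checkable Labelings and Local Computation}\label{sec:background}

Fix a constant $\Delta\ge 3$. All graphs are finite and simple, and have maximum degree at most $\Delta$. Each node has an input label from a finite set $\Sigma$, and its neighbors are ordered by \emph{ports}. The girth of a forest is infinite. Logarithms are to base $2$.

An \emph{LCL} $\Pi$ asks for an output label at every node, from a finite set, subject to a constraint at every node $v$. The constraint at $v$ depends only on the input labels, degrees, ports and output labels within a constant distance $r$ of $v$. Labels on half-edges can be encoded as labels on nodes. We consider LCLs that have a solution on every tree.

In the \emph{LCA model}, the nodes of an $n$-node graph have distinct identifiers from $[n]$. The \emph{record} of a node consists of its input label and the identifiers of its neighbors in port order. A \emph{probe} names an identifier and returns the corresponding record. Up to a constant factor, this is the same as probing one port at a time. The algorithm receives $n$, the identifier of the queried node, and a random seed that is shared by all queries. It makes at most $T(n)$ probes and returns an output label. It \emph{solves} $\Pi$ on a class of graphs if, on every instance from the class, the answers to all $n$ queries form a solution with probability at least $2/3$.

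The algorithm may probe an identifier that it has never seen, which is called a \emph{far probe}. The VOLUME model~\cite{RS} forbids far probes, takes identifiers from a polynomial range, and has private instead of shared randomness. An LCA can simulate a VOLUME algorithm. A VOLUME algorithm with $T$ probes can in turn be simulated in $O(T)$ rounds of the distributed LOCAL model. Our lower bound is for randomized LCAs, and our algorithms are deterministic VOLUME algorithms, so both hold in the stronger sense.

We use one known algorithm, applied to a power of the input graph.

\begin{proposition}[Even, Medina and Ron~\cite{EMR}; see also~\cite{RS}]\label{prop:coloring}
For every constant $k$ there are a constant $q$ and a deterministic VOLUME algorithm with $O(\log^* n)$ probes that colors the nodes with $q$ colors, so that distinct nodes at distance at most $k$ receive different colors.
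\end{proposition}

\section{Supports of Local Computations}\label{sec:supports}

Let $\Omega$ be a finite nonempty set of \emph{values}. An \emph{assignment} for a graph $G$ is a map $X:V(G)\to\Omega$. In a random assignment, the values are independent and uniform.

\subsection{Explorations and Their Supports}

An \emph{exploration} $\alpha$ is a deterministic procedure that is started at a node $v$ of $(G,X)$. Initially it has \emph{seen} only $v$, and it knows $X(v)$. In each step it \emph{opens} a node that it has seen. It learns the input label of that node and, in port order, its neighbors and their values. These neighbors become seen. Eventually it stops and returns a result. It can tell nodes apart only by the order in which it first saw them, so its behavior is invariant under isomorphism.

\begin{definition}
The \emph{support} $\Sp(\alpha(v))$ in $(G,X)$ is the set of nodes seen by $\alpha$ when it is started at $v$.
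\end{definition}

The support is connected and contains $v$ and all neighbors of opened nodes. In the terms of~\cite{FL}, an exploration is a nested if-then-else expression over the mutable fields of the nodes. As there, only the branch actually taken contributes to the support.

\begin{example}
Let $\Omega=[\Delta]$, and let $\alpha$ walk for $t$ steps in the interior of a $\Delta$-regular tree, always leaving a node $y$ through port $X(y)$. The last node reached depends on the values of exponentially many nodes. Yet every support of $\alpha$ has at most $1+\Delta t$ nodes.\qed
\end{example}

\subsection{A Frame Theorem}

The following is the counterpart, for explorations, of the frame theorem of~\cite{FL}.

\begin{theorem}[Frame Theorem]\label{thm:frame}
Let $C=\Sp(\alpha(v))$ in $(G,X)$. Let $(G',X')$ be such that $C\subseteq V(G')$, the assignments $X$ and $X'$ agree on $C$, and every node opened in $(G,X)$ has the same input label and the same list of neighbors in $G'$. Then in $(G',X')$ the exploration opens the same nodes, has support $C$, and returns the same result.
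\end{theorem}

\begin{proof}
We use induction on the number of steps. If the two runs agree so far, they either stop with the same result or open the same node. By hypothesis, opening this node reveals the same information in both.
\end{proof}

In particular, for a fixed graph $G$ and a fixed set $C$, the event
\begin{equation}\label{eq:split}
\alpha(v)\text{ returns false}\ \ \wedge\ \ \Sp(\alpha(v))=C
\end{equation}
depends only on the values in $C$. As $C$ varies, these events partition the event that $\alpha(v)$ returns false.

\subsection{A Local Lemma for Supports}

A \emph{subtree} is a set of nodes that induces a tree. In a graph of girth greater than $t$, every connected set of at most $t$ nodes is a subtree. The next theorem is designed for events of the form~\eqref{eq:split}.

\begin{theorem}[Local Lemma for Supports]\label{thm:lll}
Fix $t\ge1$ and $\Omega$, and let $G$ have girth at least $4t$. For every node $v$ and every subtree $C\ni v$ with $|C|\le t$, let $B_{v,C}\subseteq\Omega^C$ be an event with
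\[
\Pr[B_{v,C}]\le(20\Delta^3)^{-|C|}.
\]
Suppose that $B_{v,C}$ can be computed with a constant number of probes around $v$. Then a deterministic VOLUME algorithm with $O(\log^* n)$ probes computes an assignment in which none of the events occurs.
\end{theorem}

The constant hidden in $O(\log^* n)$ depends on $t$, but the base $20\Delta^3$ does not. The proof occupies Section~\ref{sec:lll}.

\begin{example}
A path is \emph{repetitive} if its sequence of colors has the form $ww$~\cite{AGHR}. With $400\Delta^6$ random colors, a path on $2j$ nodes is repetitive with probability $(20\Delta^3)^{-2j}$. So, for every $t$, we can color trees with $O(\log^* n)$ probes such that no path on at most $t$ nodes is repetitive. The number of colors is independent of $t$.\qed
\end{example}

\section{Proving the Local Lemma}\label{sec:lll}

We call the pairs $(v,C)$ of Theorem~\ref{thm:lll} \emph{constraints}, and regard $v$ as the root of $C$. We first describe a sequential algorithm that fixes the values of the nodes in an arbitrary order. In Section~\ref{sec:locality} we make it local.

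Put $\varepsilon_C=(20\Delta^3)^{-|C|}$. At any moment, the \emph{risk} of a constraint is
\[
M_{v,C}=\frac{\varepsilon_C+\Pr[B_{v,C}\mid\text{the values fixed so far}]}{\varepsilon_C+\Pr[B_{v,C}]}.
\]
It is positive, and initially it is $1$. Fixing the next node $x$ to the value $a$ multiplies it by a factor $\varphi_{v,C}(a)>0$. The average of $\varphi_{v,C}(a)$ over $a\in\Omega$ is $1$, and the factor is identically $1$ if $x\notin C$. If $B_{v,C}$ occurs in the final assignment, then
\begin{equation}\label{eq:bad}
M_{v,C}\ \ge\ \frac1{2\varepsilon_C}\ \ge\ (10\Delta^3)^{|C|}.
\end{equation}
It therefore suffices to end with every risk at most $(8\Delta^3)^{|C|}$.

\subsection{Bounding the Risks: Design Decisions}

This subsection is informal, and the proofs do not depend on it.

A node can choose its value so that any one weighted average of the risks through it does not grow. This is not enough, because the choices of other nodes can move risk towards it. The first decision is to record such movements on the edges. Each node keeps a probability vector on the directions in which a support may continue towards its root, and the risk of a constraint is tracked by the product of the probabilities along its edges. A probability that starts near $1/\Delta$ can never have grown by more than a factor of about $\Delta$, however often it changes. Each edge of a support is thus paid for only once.

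Changing the vector at a node also changes the products of constraints that do not contain the node being fixed. These constraints must be compensated at the next node towards their roots, which disturbs yet other constraints, and so on. The second decision makes this process stop. We keep a separate vector for each \emph{level}, and let levels increase towards the root.

A node now has about $2t$ averages to protect, one for each level. Protecting all of them would cost a factor of about $t$ per node. The third decision removes this cost. We enter every constraint at $t$ different heights. A node then only has to protect most of its levels, since every constraint uses half of them.

\subsection{Stations, Weights and Prices}

A \emph{copy} is a triple $c=(v,C,o)$, where $(v,C)$ is a constraint and $o\in\{t,\dots,2t-1\}$. The \emph{level} of a node $y\in C$ in this copy is
\[
\ell_c(y)=o-\dist(y,v)\ \in\ \{1,\dots,2t-1\}.
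\]
We say that $c$ \emph{passes through} the pairs $(y,\ell_c(y))$ for $y\in C$. A pair $s=(y,j)$ is a \emph{station} if some copy passes through it, and $\K_s$ denotes the set of these copies.

Every $c=(v,C,o)\in\K_s$ has an \emph{exit} $e_s(c)$ at $s=(y,j)$. If $y\ne v$, the exit is the parent of $y$ in $C$, and we call it a \emph{node exit}. If $y=v$, the exit is the copy $c$ itself, and we call it a \emph{final exit}. The exits of $s$ are those used by at least one copy. We write $\K_{s,e}$ for the set of copies in $\K_s$ with exit $e$. For a node exit $y'$ we have $\K_{s,y'}\subseteq\K_{(y',j+1)}$.

A system of \emph{weights} $p$ gives every station $s$ a strictly positive probability distribution $p_s$ on its exits. The weight of a copy is
\[
F(c)=\prod_{s\,:\,c\in\K_s}p_s(e_s(c)).
\]
We always have $0<F(c)\le1$.

\begin{lemma}\label{lem:initial}
There are initial weights, computable locally, under which every copy $c=(v,C,o)$ has weight $F_0(c)\ge(4\Delta^3)^{-|C|}$.
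\end{lemma}

\begin{proof}
Give each node exit the number $1/(2\Delta)$, and each final exit $(v,C,o)$ the number $(2\Delta^2)^{-|C|}$. The final exits of a station $(y,j)$ all have $v=y$ and $o=j$. A subtree with $k$ nodes and root $y$ is determined by a depth-first traversal, which is a walk of $2(k-1)$ steps from $y$. So there are at most $\Delta^{2(k-1)}$ such subtrees, and the numbers at a station sum to at most
\[
\frac12+\sum_{k\ge1}\Delta^{2(k-1)}(2\Delta^2)^{-k}=\frac12+\frac1{\Delta^2}\le1.
\]
Scale them up so that they sum to $1$. A copy with $k$ nodes uses $k-1$ node exits and one final exit. Its weight is at least $(2\Delta)^{-(k-1)}(2\Delta^2)^{-k}\ge(4\Delta^3)^{-k}$.
\end{proof}

The weights determine a strictly positive probability distribution $J_s$ on each set $\K_s$, which we call the \emph{prices} at $s$. We define them by downward induction on the level. For $s=(y,j)$ and $c\in\K_{s,e}$, let
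\begin{equation}\label{eq:prices}
J_s(c)=
\begin{cases}
p_s(e)&\text{if $e$ is a final exit,}\\[3pt]
p_s(e)\cdot\dfrac{J_{s'}(c)}{J_{s'}(\K_{s,e})}&\text{if $e$ is a node exit and $s'=(e,j+1)$.}
\end{cases}
\end{equation}
At level $2t-1$ all exits are final, so the induction starts. Two properties are immediate:
\begin{enumerate}
\item[(J1)] $J_s(\K_{s,e})=p_s(e)$ for every exit $e$.
\item[(J2)] For a node exit $e$, the distributions $J_s$ and $J_{s'}$ agree when conditioned on $\K_{s,e}$.
\end{enumerate}
A function $\psi:\K_s\to\mathbb{R}_{>0}$ is \emph{fair} at $s$ if $\E_{J_s}[\psi]=1$.

\subsection{Absorbing a Local Change}

The next lemma is the core of the proof. It says that a fair change to the copies through a node can be absorbed by the weights, while all other copies are framed out.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $p$ be a system of weights and let $x$ be a node. For every station $(x,j)$, let $\psi_j$ be fair at $(x,j)$. Then there is a system of weights $p'$ whose copy weights $F'$ satisfy
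\[
F'(c)=
\begin{cases}
F(c)\,\psi_j(c)&\text{if $c$ passes through $(x,j)$,}\\
F(c)&\text{if $c$ does not contain $x$.}
\end{cases}
\]
It differs from $p$ only at stations whose node is within distance $2t$ of $x$.
\end{lemma}

\begin{proof}
Throughout the proof, prices and fairness refer to the old weights $p$. A \emph{task} is a pair $(s,\psi)$ with $\psi$ fair at $s$. We begin with the tasks $((x,j),\psi_j)$. To execute a task at $s=(y,j)$, we do two things.
\begin{enumerate}
\item For every exit $e$ of $s$, let $m_e=\E_{J_s}[\psi\mid\K_{s,e}]$, and set $p'_s(e)=p_s(e)\,m_e$.
\item For every node exit $y'$ of $s$, except the node from which the present task was issued, issue the task $(s',\psi')$. Here $s'=(y',j+1)$, and $\psi'$ equals $\psi/m_{y'}$ on $\K_{s,y'}$ and $1$ on the rest of $\K_{s'}$.
\end{enumerate}
Stations that receive no task keep their weights.

\emph{The steps are well defined.} By (J1), $\sum_ep_s(e)m_e=\E_{J_s}[\psi]=1$, so $p'_s$ is a strictly positive probability distribution. By (J2), the conditional $J_{s'}$-mean of $\psi'$ on $\K_{s,y'}$ is $1$. Since $\psi'=1$ elsewhere, $\psi'$ is fair at $s'$.

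\emph{No station receives two tasks.} A chain of tasks follows a non-backtracking walk from $x$. The level rises by one in each step, so the walk has at most $2t-2$ steps. Two different such walks with the same last node would give a cycle of length at most $4t-4$, which the girth excludes. So the node of a station determines the walk. The level of the station then determines the level at which the chain began. This also proves the claim about distances.

\emph{The omitted exit needs no task.} Suppose that the task $(s,\psi)$ at node $y$ was issued from the node $y_0$. Then $\psi$ differs from $1$ only on copies in which $y$ is the parent of $y_0$. In such a copy, $y_0$ is not the parent of $y$. So if $y_0$ is an exit of $s$, then $\psi=1$ on $\K_{s,y_0}$, and $m_{y_0}=1$.

\emph{The effect on the copies.} Different tasks change different stations, so their effects on $F(c)$ multiply. We claim that a task $(s,\psi)$, together with all its descendants, multiplies $F(c)$ by $\psi(c)$ for $c\in\K_s$, and by $1$ for every other copy. We use downward induction on the level. Step~(1) multiplies the weights of the copies in $\K_{s,e}$ by $m_e$, and does not affect copies outside $\K_s$. If $e$ is a final exit, then $\K_{s,e}=\{c\}$ and $m_e=\psi(c)$. If $e$ is the omitted exit, then $m_e=1=\psi(c)$ on $\K_{s,e}$. For any other exit $e$, the induction hypothesis shows that the task issued to $e$, with its descendants, multiplies $F(c)$ by $\psi(c)/m_e$ on $\K_{s,e}$ and by $1$ on all other copies. This proves the claim.

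A copy passes through exactly one station $(x,j)$ if it contains $x$, and through none otherwise. Applying the claim to the initial tasks gives the lemma.
\end{proof}

\subsection{Fixing the Values}

We start with the weights of Lemma~\ref{lem:initial}. The \emph{step} that fixes a node $x$ is as follows.

For a copy $c=(v,C,o)$, write $\varphi_c(a)=\varphi_{v,C}(a)$. For $j\in\{1,\dots,2t-1\}$, let
\[
\rho_j(a)=\sum_{c\in\K_{(x,j)}}J_{(x,j)}(c)\,\varphi_c(a)
\]
if $(x,j)$ is a station, and let $\rho_j(a)=1$ otherwise. Each $\rho_j$ is positive and has average $1$ over $a\in\Omega$. Hence some value $a$ satisfies
\begin{equation}\label{eq:choice}
\sum_{j=1}^{2t-1}\rho_j(a)\le2t-1.
\end{equation}
We fix $x$ to the first such value, and write $\rho_{x,j}=\rho_j(a)$. The function $\psi_j(c)=\varphi_c(a)/\rho_{x,j}$ is fair at $(x,j)$. We update the weights by Lemma~\ref{lem:absorb}.

\begin{lemma}\label{lem:risk}
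When all nodes have been fixed, in any order, $M_{v,C}\le(8\Delta^3)^{|C|}$ for every constraint.
\end{lemma}

\begin{proof}
For every copy $c=(v,C,o)$, the algorithm maintains the identity
\[
M_{v,C}=\frac{F(c)}{F_0(c)}\prod_{x\in C,\ x\text{ fixed}}\rho_{x,\ell_c(x)}.
\]
Indeed, a step at $x\in C$ multiplies both sides by $\varphi_c(a)$, and a step at $x\notin C$ changes neither side. At the end, $F(c)\le1$ and Lemma~\ref{lem:initial} give
\[
M_{v,C}\le(4\Delta^3)^{|C|}\prod_{x\in C}\rho_{x,\,o-\dist(x,v)}
\]
for each of the $t$ values of $o$. Take the geometric mean of these $t$ inequalities. For a fixed $x$, the levels $o-\dist(x,v)$ are $t$ distinct elements of $\{1,\dots,2t-1\}$. By the inequality of arithmetic and geometric means and~\eqref{eq:choice},
\[
\Bigl(\prod_{o=t}^{2t-1}\rho_{x,\,o-\dist(x,v)}\Bigr)^{1/t}\le\frac1t\sum_{j=1}^{2t-1}\rho_{x,j}\le2.
\]
Hence $M_{v,C}\le(4\Delta^3)^{|C|}\,2^{|C|}$.
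\end{proof}

\subsection{Locality}\label{sec:locality}

\begin{proof}[Proof of Theorem~\ref{thm:lll}]
By Lemma~\ref{lem:risk} and~\eqref{eq:bad}, the sequential algorithm avoids all events, whatever the order of the nodes.

Consider the step at $x$. Both the recursion~\eqref{eq:prices} and the tasks move from a station to a station one level higher at an adjacent node. So the step reads and writes weights only within distance $2t$ of $x$. It reads values only within distance $t$, and it writes only the value of $x$. Its other inputs are the graph and the events within distance $3t$, and these never change. Thus a step depends directly only on earlier steps within distance $4t$.

Apply Proposition~\ref{prop:coloring} with $k=4t$, and fix the nodes in order of increasing color. An earlier step within distance $4t$ of $x$ then has a strictly smaller color than $x$, so chains of dependence have at most $q$ steps. The value of $x$ is therefore determined by the graph, the events and the colors within distance $4tq+3t$ of $x$. This ball has constant size, and each color in it costs $O(\log^* n)$ probes.
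\end{proof}

\section{The Gap Theorem}\label{sec:gap}

\begin{theorem}[Gap Theorem]\label{thm:gap}
For every LCL $\Pi$ that has a solution on every tree, there is an $\varepsilon>0$ such that one of the following holds.
\begin{enumerate}
\item[(a)] For some constant $g$, a deterministic VOLUME algorithm solves $\Pi$ with $O(\log^* n)$ probes on all graphs of girth at least $g$, and in particular on all trees.
\item[(b)] For all sufficiently large $n$, every randomized LCA that solves $\Pi$ on $n$-node trees makes at least $\varepsilon\log n$ probes.
\end{enumerate}
\end{theorem}

In particular, an algorithm with $o(\log n)$ probes on trees rules out (b) and so implies (a). This is the conjecture of~\cite{BGR} for trees.

To prove the theorem, we take an algorithm for one fixed size $N$ and run it on arbitrarily large graphs, with the values of an assignment serving as identifiers. We then use Theorem~\ref{thm:lll} to find an assignment on which it makes no mistake.

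\subsection{Turning an LCA into an Exploration}

Let $\HH_t$ be the set of triples $(H,v,b)$, up to isomorphism, where $H$ is a tree on at most $t$ nodes with input labels and ports, and $v$ and $b$ are nodes of $H$ with $\deg_H(b)<\Delta$. We call $b$ the \emph{plug}. There are at most $4^k$ trees on $k$ nodes, each with at most $(\Delta!\,|\Sigma|)^k$ choices of ports and labels. So there is a constant $\kappa$ with
\[
t\,|\HH_t|\le2^{\kappa t}\ \text{ for all }t\ge1,\qquad\text{and}\qquad 20\Delta^3\le2^\kappa.
\]
Put $\varepsilon=1/(32\kappa\Delta^{r+2})$, where $r$ is the radius of $\Pi$.

Suppose that (b) fails. Then for arbitrarily large $N$ there is an LCA $A$ that solves $\Pi$ on $N$-node trees with fewer than $\varepsilon\log N$ probes. At the cost of one probe, we may assume that $A$ first probes the queried node. It now makes at most $T\le\varepsilon\log N+1$ probes. Let
\[
t=\Delta^{r+1}(1+\Delta T),\qquad m=\lceil N^{1/16}\rceil.
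\]
Then $2^{\kappa t}=O(N^{1/32})$, and we take $N$ large enough that $2^{\kappa t}\le N^{1/16}$.

\paragraph{The test tree.}
Let $U$ be the disjoint union of $m$ \emph{samples} (isomorphic duplicates) of each triple in $\HH_t$. Thus $|U|\le2N^{1/8}$. Take a path on $N-|U|$ further nodes, with arbitrary fixed ports and labels. Call its first $\lfloor\sqrt N\rfloor$ nodes $R$, and call the remaining nodes $P$. Join the plug of each sample to a different node of $R$, using a new last port at both ends. The result is an $N$-node tree of maximum degree at most $\Delta$, which we call the \emph{test tree}.

A \emph{context} $\omega$ consists of a seed for $A$ and a choice of distinct identifiers from $[N]$ for the nodes of $P$. It determines the record of every node of $P$ except the first. Let $\Omega_\omega$ be the set of the $|U|+|R|$ unused identifiers.

\paragraph{The explorations.}
Let $G$ be any graph and let $X:V(G)\to\Omega_\omega$. The exploration $A_\omega(u)$ runs $A$ with size $N$, query $X(u)$ and the seed of $\omega$. It answers a probe for the identifier $i$ as follows.
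\begin{itemize}
\item If a node that it has seen has value $i$, it opens the earliest such node. It returns the record of that node, with values in place of identifiers.
\item If $\omega$ gives $i$ to a node of $P$ other than the first, it returns the record of that node.
\item Otherwise it stops with a fixed default label.
\end{itemize}
It also stops with the default label if the answers could not have come from an $N$-node tree. In all other cases it returns the output of $A$. It opens $u$, and it sees at most $1+\Delta T$ nodes.

The exploration $\Chk_\omega(v)$ opens all nodes $u$ within distance $r$ of $v$, and runs $A_\omega(u)$ separately for each of them. It returns true if the resulting labels satisfy the constraint of $\Pi$ at $v$, and false otherwise. Its support has at most $t$ nodes.

\subsection{The Gap Theorem: Proofs}

For $(H,v,b)\in\HH_t$, let $E_\omega(H,v,b)$ be the event that $\Chk_\omega(v)$, run on $H$ with a random assignment, returns false without opening $b$.

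\begin{lemma}\label{lem:context}
If $N$ is large enough, there is a context $\omega$ such that $\Pr[E_\omega(H,v,b)]\le1/m$ for every $(H,v,b)\in\HH_t$.
\end{lemma}

\begin{proof}
Give the test tree identifiers by a uniformly random bijection $\iota$, and choose a random seed. This determines a random context $\omega$. We compare the actual runs of $A$ on the test tree with the explorations on the samples under $X=\iota$.

Call a probe \emph{fresh} if its identifier is not the query and has not occurred in an earlier probe or answer of the same run. Let $Z$ consist of $U$, $R$ and the first $T$ nodes of $P$, so that $|Z|=O(\sqrt N)$. Condition on the seed and on the identifiers of all nodes that have occurred in the run so far. A fresh identifier then belongs to a uniformly random one of the other nodes, and there are at least $N-1-(\Delta+1)T$ of those. So the probability that some run started in $U$ makes a fresh probe into $Z$ is at most
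\[
|U|\cdot T\cdot\frac{|Z|}{N-1-(\Delta+1)T}=O(N^{-3/8}\log N).
\]

Assume that there is no such probe, and consider the run from a node $u$ of a sample. Until it probes the plug of that sample, its probes are of two kinds. Some go to nodes of the sample that are reached from $u$ through earlier answers. The others go to nodes of $P$ that are fewer than $T$ steps from the target of a fresh probe, and hence not to the first node of $P$. The exploration $A_\omega(u)$ on the sample answers both kinds exactly as the test tree does. So if $A_\omega(u)$ does not open the plug, it returns the actual output of $A$ at $u$.

Now suppose that $E_\omega(H,v,b)$ occurs on some sample. The check opens all nodes within distance $r$ of $v$, so $b$ is not among them, and this neighborhood is the same in $H$ as in the test tree. The actual outputs of $A$ therefore violate the constraint at $v$. Since $A$ succeeds with probability at least $2/3$, we conclude that with probability at least $2/3-o(1)$, no sample has its event.

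Given $\omega$, the restriction of $\iota$ to $U$ is a uniformly random injection into $\Omega_\omega$. Equivalently, it is a random assignment conditioned on being injective. A random assignment is injective with probability at least $1-|U|^2/|\Omega_\omega|=1-O(N^{-1/4})$. So, for a random $\omega$ and a random assignment on $U$, no sample has its event with probability at least $1/2$, provided that $N$ is large.

Fix an $\omega$ for which this probability is at least $1/2$. The events of different samples are now independent. If $\pi=\Pr[E_\omega(H,v,b)]$, the $m$ samples of this triple give $(1-\pi)^m\ge1/2$. Hence $\pi\le(\ln2)/m\le1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that (b) fails. Fix $N$, $A$ and $t$ as above, and fix $\omega$ by Lemma~\ref{lem:context}. From now on these are constants, and $A_\omega$ is a finite decision procedure. We prove (a) with $g=4t$.

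Let $G$ have girth at least $4t$. A node can find out with a constant number of probes whether its component has at most $t$ nodes. Such a component is a tree, so it has a solution. Its nodes output the lexicographically first solution, with the nodes ordered by identifier. We may thus assume that every component of $G$ has more than $t$ nodes.

For a node $v$ and a subtree $C\ni v$ with $|C|\le t$, define
\[
B_{v,C}\ =\ \bigl\{\,\Chk_\omega(v)\text{ returns false, and }\Sp(\Chk_\omega(v))=C\,\bigr\}.
\]
By the Frame Theorem, this event depends only on the values in $C$. It can be computed from the records of the nodes of $C$.

We bound its probability. Since $C$ is not a whole component, some $b\in C$ has a neighbor outside $C$. Let $H$ be the tree induced by $C$, with the neighbors of each node in their original order. Then $(H,v,b)\in\HH_t$. Suppose that $B_{v,C}$ occurs. Every opened node has all its neighbors in $C$. So $b$ is not opened, and every opened node has the same label and the same list of neighbors in $H$ as in $G$. By the Frame Theorem, the check runs in the same way on $H$, and $E_\omega(H,v,b)$ occurs. Therefore
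\[
\Pr[B_{v,C}]\ \le\ \frac1m\ \le\ 2^{-\kappa t}\ \le\ (20\Delta^3)^{-|C|}.
\]

Theorem~\ref{thm:lll} now gives an assignment $X$ in which no $B_{v,C}$ occurs, at a cost of $O(\log^* n)$ probes per value. Each node $u$ outputs $A_\omega(u)$ in $(G,X)$, which requires a constant number of values. For every $v$, the support of $\Chk_\omega(v)$ in $(G,X)$ is some subtree $C\ni v$ with at most $t$ nodes. Since $B_{v,C}$ does not occur, the check returns true. So the output satisfies the constraint of $\Pi$ at every node.
\end{proof}

\subsection{Consequences}

Brandt, Grunau and Rozho\v{n} solve the distributed Lov\'asz local lemma on graphs of constant degree with $O(\log n)$ probes, under the criterion $p\le(ed)^{-c}$ for a suitable constant $c$~\cite[Theorem 1.1]{BGR}. Here $p$ bounds the probabilities of the events and $d$ is their dependency degree. Chang and Pettie~\cite{CP} reduce every LCL that has a randomized LOCAL algorithm with $o(\log n)$ rounds to such an instance, and it is observed in~\cite{BGR} that the reduction costs only a constant factor in probes. The reduction runs the given algorithm with a large constant in place of $n$, and so it applies to trees as well. These upper bounds now have a matching lower bound.

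\begin{corollary}\label{cor:exact}
Every LCL on trees with randomized LOCAL complexity $\Theta(\log\log n)$ has randomized LCA complexity $\Theta(\log n)$.
\end{corollary}

\begin{proof}
The upper bound is the one just cited. Alternative (a) of Theorem~\ref{thm:gap} would give a LOCAL algorithm with $O(\log^* n)$ rounds, so (b) holds.
\end{proof}

Sinkless orientation is a problem of this kind~\cite{BFH,GS}. So the threshold $\log n$ in Theorem~\ref{thm:gap} cannot be raised.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Other Criteria for the Local Lemma}

Fix $\Delta$, and suppose that there is an event of probability at most $p$ for every subtree with $t$ nodes. In a regular tree, the dependency degree $d$ and the number $D$ of events per variable are both $2^{\Theta(t)}$.

The criterion $p<2^{-d}$ of Brandt, Maus and Uitto~\cite{BMU}, extended to all instances in~\cite{BGR20}, gives $O(\log^* n)$ rounds. Here it requires $p$ to be doubly exponentially small in $t$. Bernshteyn's criterion $pD^t<1$~\cite{Ber} requires $p\le2^{-\Theta(t^2)}$. Theorem~\ref{thm:lll} only requires $p\le2^{-\Theta(t)}$, which is inverse polynomial in $d$.

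For general instances, a polynomial criterion does not allow a deterministic algorithm with $o(\log n)$ rounds~\cite{BFH,CKP}. The additional structure that we use is that the domain of each event is connected in a host graph of fixed degree. The constraints through a node can then diverge only along edges that belong to their supports, and each such edge is paid for once.

\subsection{Graphs with Short Cycles}

Acyclicity is used in two places. First, Lemma~\ref{lem:context} needs one context that works for all possible supports, and it relies on there being only $2^{O(t)}$ trees with $t$ nodes. Second, in Lemma~\ref{lem:absorb}, a chain of tasks could follow a short cycle back to $x$ at a higher level. It would meet a station that already has a task, and the product of two fair functions need not be fair. We do not know whether Theorem~\ref{thm:lll} holds without the assumption on the girth, even with a larger base.

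\section{Related Work}\label{sec:related}

The notion of a determined support and its frame theorem are taken from Frame Logic~\cite{FL}, where they serve to verify programs that manipulate heaps. For decision trees, the frame property is the familiar fact that a run depends only on what it reads. What we take from~\cite{FL} beyond this is the use of the support as a term inside a specification, as in~\eqref{eq:split}.

The closest work is that of Brandt, Grunau and Rozho\v{n}~\cite{BGR}, which contains the conjecture, the gap up to $o(\sqrt{\log n})$, and the $\Omega(\log n)$ bound for sinkless orientation. Their speed-up takes a union bound over graphs with exponentially large identifiers. We take a union bound only over shapes of trees, and leave the identifiers to the local lemma. Running an algorithm with a false constant value of $n$ goes back to Chang, Kopelowitz and Pettie~\cite{CKP}, and combining this with the local lemma goes back to Chang and Pettie~\cite{CP}. Hiding the input in a large graph with random identifiers, so that far probes miss it, is due to G\"o\"os et al.~\cite{GHLMS}. Our test tree is a variant of their construction.

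Several ingredients of Section~\ref{sec:lll} have precedents. Fixing variables by conditional expectations is the method of Erd\H{o}s and Selfridge~\cite{ES}, and it is run along a coloring in~\cite{BMU,BGR20,Ber}. The algorithms of~\cite{BMU,BGR20} also bound the risk of an event by a product of numbers attached to edges, in their case edges of the dependency graph. Averaging over offsets resembles the shifting technique of Baker~\cite{Baker}. To our knowledge, the prices~\eqref{eq:prices} and the absorption lemma are new.

Other parts of the range of probe complexities have been studied as well. Grunau, Rozho\v{n} and Brandt~\cite{GRB} prove the gap between $\omega(1)$ and $o(\log^* n)$. Rosenbaum and Suomela~\cite{RS} construct problems of logarithmic and polynomial volume complexity, and Peng~\cite{Peng} constructs problems of complexity $\Theta(\log^k n)$ for every positive integer $k$. For general instances of the local lemma under a polynomial criterion, Flin et al.~\cite{FGHMN} give a randomized LOCAL algorithm with $\mathrm{poly}(\log\log n)$ rounds.

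\section{Conclusions}\label{sec:conclusions}

We have shown that no LCL on trees has a randomized probe complexity between $\omega(\log^* n)$ and $o(\log n)$. In this range, neither shared randomness nor far probes improve on the deterministic bound $O(\log^* n)$. The proof separates the failures of an algorithm by their supports, and then charges each edge of a support only once.

The question that we would most like to see answered is whether the local lemma for supports holds on all graphs of bounded degree. It would also be interesting to find the best base in its criterion.

\end{document}
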